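\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Sorption Isotherms and the Cost of Lateral Interactions: Sharp Bounds for the $Burr_{XII}$ Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brouers unified the usual empirical isotherms in the $Burr_{XII}$ formula $1-[1+c(\varkappa/b)^a]^{-1/c}$ and attached an energy distribution to it by a change of variable. We determine how accurately this formula can be produced by an equilibrium surface. We allow every lattice gas with arbitrary site energies and pair couplings of any sign, range and geometry, subject only to a bound $WRT$ on the largest eigenvalue of the coupling matrix. Let $\nu=\max(a,a/c)$. If $\nu\le1$, no interaction is needed. If $1<\nu<\infty$, the smallest uniform error is of exact order $\exp[-\nu W/(2(\nu-1))]$. For the Brouers--Sotolongo isotherm ($c=0$) it is of exact order $W^{-1/a}e^{-W/2}$. The lower bounds come from an entropy inequality valid for all such surfaces. It implies that the ratio of uptake to pressure never increases along an isotherm by more than a factor $4e^{W/2}$. The upper bounds are attained by a patchwise square lattice, whose energy distribution is asymptotically that of Brouers, shifted by $WRT/2$. For independent clusters of bounded size with arbitrary internal forces, we find the best error within absolute constants.
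\end{abstract}

\end{frontmatter}

\section{Introduction}

Sorption data on activated carbons, soils and biosorbents are routinely summarized by a formula with a few parameters, and the fitted exponents are then read as information about the surface. Such a reading presupposes that some surface produces the formula. Brouers \cite{Bro} organized these formulas by treating them as distribution functions. His generalized Brouers--Sotolongo ($GBS$) isotherm contains the Langmuir, Hill--Sips, Jovanovic and Brouers--Sotolongo ($BS$) \cite{BS} isotherms. He associated a generalized Gumbel law of sorption energies with it, and suggested that cooperative clusters are its physical origin.

In this paper we ask which of these isotherms follow from a Hamiltonian, and how much cooperativity the others require. We measure cooperativity first by the lateral interaction energy and then by the size of the clusters. In both cases we obtain lower bounds valid for every model and constructions that match them up to constant factors.

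\section{Sorption on heterogeneous surfaces with lateral interactions}

The energy distributions of \cite{Bro} are those of the condensation approximation \cite{Cer}, in which each site fills abruptly at one pressure. Brouers points out that they are not microscopic distributions. For independent Langmuir sites, the exact distribution is given by the Stieltjes inversion introduced by Sips \cite{Sips}. Now $1-F_{GBS}$ is the Havriliak--Negami function of dielectric theory, whose spectral density is known to be nonnegative for $a\le1$ and $a/c\le1$ \cite{MG,GHP}. The positive result in that range is therefore not new. Our concern is the remaining range, which includes every $BS$ isotherm.

Lateral interactions are traditionally included by choosing a local isotherm and a topography, for instance the patchwise one \cite{RO,RE}. Conclusions then depend on these choices. Model-independent results are mostly about size: the Hill coefficient is at most the number of sites. Owen and Horowitz \cite{OH} and Stephan \cite{Ste} give recent forms of this principle, and Shimizu and Matubayasi \cite{SM} infer cluster sizes from isotherms by fluctuation theory. Closest in spirit to our question, Kaihnsa et al.\ \cite{Kai} minimize a measure of interaction over the molecules with a given binding polynomial, by algebraic optimization for a fixed number of sites. Finally, the classical stability condition \cite{Rue} bounds the partition function by that of an ideal system with a shifted activity. We will need instead a comparison between two arbitrary points of one isotherm.

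To our knowledge, neither that comparison nor the optimal errors found below have been obtained before.

\section{The $Burr_{XII}$ isotherm and the lattice gas}

Let $\varkappa$ be the pressure or concentration and put $t=\log(\varkappa/b)$. For $a>0$ and $c\ge0$, the $GBS$ isotherm is
\begin{equation}
F(t)=1-(1+ce^{at})^{-1/c},\qquad F(t)=1-\exp(-e^{at})\ \text{ if }c=0. \label{F}
\end{equation}
We write $f=F'$ and $\nu=\max(a,a/c)$, with $\nu=\infty$ if $c=0$.

A \emph{surface} consists of $N$ sites with sorption energies $e_i$ and a real symmetric matrix $J$ with zero diagonal. The couplings $J_{ij}$ are in units of $RT$ and are positive for attraction. With $\epsilon_i=e_i/RT+\log b$, a configuration $\xi\in\{0,1\}^N$ has probability
\begin{equation}
P_t(\xi)=\frac{e^{U_t(\xi)}}{Z(t)},\qquad U_t(\xi)=\sum_i(t+\epsilon_i)\xi_i+\tfrac12\,\xi^{T}J\xi .
\end{equation}
The isotherm is the mean coverage $\theta(t)=N^{-1}\,d\log Z/dt$.

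We measure the interaction by the largest eigenvalue $\lambda(J)$. It satisfies $0\le\lambda(J)\le\max_i\sum_j|J_{ij}|$ and vanishes only for $J=0$. The best accuracy available at strength $W$ is
\begin{equation}
D(W)=\inf\{\|\theta-F\|:\ \lambda(J)\le W\},\qquad \|\theta-F\|=\sup_t|\theta(t)-F(t)|,
\end{equation}
where $N$, the energies and the couplings are otherwise free. Let $D_\square(W)\ge D(W)$ be the same infimum restricted to rectangles of the square lattice with uniform nearest-neighbour coupling $W/4$ and site energies constant on square patches.

We write $A\asymp B$ when $A/B$ lies between two positive constants depending only on $F$. Our main result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For the isotherm (\ref{F}) and all $W\ge0$:}
\begin{align}
&D(W)=0 &&\text{if }\nu\le1, \label{T1}\\
&D(W)\asymp D_\square(W)\asymp\exp\Big(-\frac{\nu}{\nu-1}\,\frac W2\Big) &&\text{if }1<\nu<\infty, \label{T2}\\
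&D(W)\asymp D_\square(W)\asymp(1+W)^{-1/a}e^{-W/2} &&\text{if }c=0. \label{T3}
\end{align}

Eqs.~(\ref{T2}) and (\ref{T3}) are proved in Sections 4--6, and eq.~(\ref{T1}) is recovered in Section 7. We will repeatedly use P\'olya's theorem: distribution functions that converge on a dense set to a continuous distribution function converge uniformly.

\section{An entropy inequality for isotherms}

Let $H(p)=-p\log p-(1-p)\log(1-p)$, and let
\[
d(p\|\ell)=p\log\frac p\ell+(1-p)\log\frac{1-p}{1-\ell}.
\]

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose $\lambda(J)\le W$, and put $\theta=\theta(t)$, $\theta'=\theta(t')$. Then}
\begin{equation}
d(\theta'\|\theta)\le\int_t^{t'}[\theta'-\theta(u)]\,du+\frac W2\min(\theta+\theta',\,2-\theta-\theta'). \label{ent}
\end{equation}
\emph{Moreover, for $t<t'$,}
\begin{equation}
\theta\ge\tfrac14e^{-W/2}e^{t-t'}\,\theta',\qquad 1-\theta'\ge\tfrac14e^{-W/2}e^{t-t'}\,(1-\theta). \label{har}
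\end{equation}

\noindent\emph{Proof.} Draw $\xi$ from $P_t$ and $\zeta$ from $P_{t'}$, independently. We compute the relative entropy $K=\langle\log P_{t'}(\zeta)-\log P_t(\zeta)\rangle$ in two ways. First,
\begin{equation}
K=N(t'-t)\theta'-\log\frac{Z(t')}{Z(t)}=N\int_t^{t'}[\theta'-\theta(u)]\,du. \label{K1}
\end{equation}
Second, if $S$ denotes the Shannon entropy, then $\log Z(t)=S(\xi)+\langle U_t(\xi)\rangle$, so that
\begin{equation}
K=S(\xi)-S(\zeta)-\langle U_t(\zeta)-U_t(\xi)\rangle. \label{K2}
\end{equation}
Put
\[
p_i=\langle\zeta_i\rangle,\qquad g_i=t+\epsilon_i+\sum_jJ_{ij}\xi_j,\qquad \ell_i=\frac1{1+e^{-g_i}}.
\]
The field $g_i$ does not depend on $\xi_i$, and $\ell_i$ is the probability that $\xi_i=1$ given the other sites. Subadditivity, the chain rule and the fact that conditioning reduces entropy give the standard bounds
\[
S(\zeta)\le\sum_iH(p_i),\qquad S(\xi)\ge\sum_i\langle H(\ell_i)\rangle .
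\]
Since the energy is quadratic,
\[
U_t(\zeta)-U_t(\xi)=\sum_i(\zeta_i-\xi_i)g_i+\tfrac12(\zeta-\xi)^TJ(\zeta-\xi).
\]
The last term is at most $\frac W2|\zeta-\xi|^2$. By independence, and by conditioning on the other sites, $\langle(\zeta_i-\xi_i)g_i\rangle=\langle(p_i-\ell_i)g_i\rangle$. We insert these relations in (\ref{K2}) and use the identity $d(p_i\|\ell_i)=H(\ell_i)-H(p_i)-(p_i-\ell_i)g_i$. This gives
\[
K\ge\sum_i\langle d(p_i\|\ell_i)\rangle-\frac W2\langle|\zeta-\xi|^2\rangle .
\]
The function $d$ is jointly convex, and the averages of $p_i$ and $\langle\ell_i\rangle$ over the sites are $\theta'$ and $\theta$. The sum is therefore at least $N\,d(\theta'\|\theta)$. Also $(\zeta_i-\xi_i)^2$ is at most $\zeta_i+\xi_i$ and at most $2-\zeta_i-\xi_i$. Together with (\ref{K1}), this proves (\ref{ent}).

Now let $t<t'$ and $x=\theta/\theta'$. The integral in (\ref{ent}) is at most $\theta'(t'-t)$, while
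\[
d(\theta'\|\theta)\ge\theta'\log(1/x)+(1-\theta')\log(1-\theta')\ge\theta'\log(1/x)-\theta' .
\]
Dividing by $\theta'$, we find
\[
\log(1/x)\le1+(t'-t)+\frac W2(1+x).
\]
If $x\ge e^{-W/2}$, the first bound in (\ref{har}) is immediate. Otherwise $Wx/2\le(W/2)e^{-W/2}\le1/e$, and the bound follows from $e^{1+1/e}<4$.

The exchange $\xi_i\to1-\xi_i$ leaves $J$ unchanged and replaces $t+\epsilon_i$ by $-t-\epsilon_i-\sum_jJ_{ij}$. Hence $1-\theta(-t)$ is also an isotherm with matrix $J$, which gives the second bound. \hfill$\square$

\medskip
The inequalities (\ref{har}) are linear in the isotherm, so they survive averages over quenched disorder and thermodynamic limits. In terms of the measured uptake $\Theta$, the first one reads
\begin{equation}
\lambda(J)\ \ge\ 2\log\frac{\Theta(\varkappa')/\varkappa'}{4\,\Theta(\varkappa)/\varkappa}\qquad(\varkappa<\varkappa'). \label{test}
\end{equation}
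Two data points thus give a lower bound on the interaction, without a fit and without knowledge of the saturation capacity.

\section{The patchwise square lattice}

Consider the homogeneous square lattice with coupling $W/4$ and $\epsilon_i=-W/2$. In the spins $2\xi_i-1$, this is the Ising model with coupling $W/16$ and field $t/2$. We use three classical facts \cite{FV,Yang}.

\begin{itemize}
\item[-] The limiting free energy does not depend on the boundary conditions, and it is differentiable for $t\ne0$ (Lee--Yang). The isotherms of large boxes or tori therefore converge for $t\neq0$ to a function $m(t)$, with $m(-t)=1-m(t)$.
\item[-] Occupation numbers have nonnegative covariances (FKG inequality).
\item[-] For large $W$, the Onsager--Yang formula gives
\begin{equation}
q:=m(0^-)=\tfrac12\Big[1-\big(1-\sinh^{-4}(W/8)\big)^{1/8}\Big]=(1+o(1))\,e^{-W/2}. \label{q}
\end{equation}
\end{itemize}

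We take $W$ so large that $q<1/4$. On a torus, the FKG inequality gives $d\theta/dt\ge\theta(1-\theta)$, so $e^{-t}\theta/(1-\theta)$ is nondecreasing. Passing to the limit, we get $m(t)\le qe^t/(1-q)\le2qe^t$ for $t<0$. Thus
\begin{equation}
dm=(1-2q)\,\delta_0+r,\qquad r(\mathbb R)=2q,\qquad r(\{|u|\ge v\})\le4qe^{-v}\quad(v\ge0), \label{r}
\end{equation}
where $r$ is a positive measure. A patch fills almost entirely at one pressure, and $r$ describes the small remainder.

Let $\rho$ be a probability law without atoms. Choose $\sigma_1,\dots,\sigma_k$ whose empirical law tends to $\rho$ as $k\to\infty$. Place $k$ squares of side $L$ in a row, and give the sites of the $j$-th square the value $\epsilon_i=-\sigma_j-W/2$. The boundaries contribute $O(WkL)$ to $\log Z$. As $L\to\infty$, convexity then shows that the isotherm tends to $k^{-1}\sum_jm(t-\sigma_j)$, except possibly at the points $\sigma_j$. As $k\to\infty$, this tends to the continuous distribution function
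\begin{equation}
(m*\rho)(t)=\int m(t-\sigma)\,\rho(d\sigma).
\end{equation}
A diagonal sequence converges on a dense set, hence uniformly. Therefore
\begin{equation}
D_\square(W)\le\|m*\rho-F\|. \label{patch}
\end{equation}

The next statement holds for general target isotherms.

\medskip\noindent\textbf{Theorem 3.} \emph{Every continuous distribution function $F$ satisfies $D_\square(W)\le q$, and}
\begin{equation}
\sup_FD(W)=(1+o(1))\,e^{-W/2}\qquad(W\to\infty). \label{minimax}
\end{equation}
\emph{If $F$ has a density $f$, then also}
\begin{equation}
D_\square(W)\le\eta:=\int(2\,r*f-f)_+\,dt. \label{eta}
\end{equation}

\noindent\emph{Proof.} The function $m$ differs from the unit step by at most $q$. The choice $\rho=dF$ in (\ref{patch}) therefore gives $D_\square\le q$.

Conversely, let $F$ rise from $0$ to $1$ on $[-h,h]$, and suppose $\|\theta-F\|\le\delta\le2q$. Eq.~(\ref{ent}) with $t=-h$ and $t'=h$ gives
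\[
(1-2\delta)\log\frac{1-\delta}{\delta}\le2h+\frac W2 .
\]
As $W\to\infty$, we have $\delta\log(1/\delta)\to0$. Taking $h=1/W$, we obtain $\delta\ge(1-o(1))e^{-W/2}$, which proves (\ref{minimax}).

For (\ref{eta}), we correct the distribution of the patches for the remainder $r$ while keeping it nonnegative. The map
\[
g\mapsto\frac{(f-r*g)_+}{1-2q}
\]
is a contraction on the nonnegative functions of $L^1$, with constant $2q/(1-2q)<1$. Its fixed point satisfies $0\le g\le2f$ and
\[
g*dm=(1-2q)g+r*g=f+w,\qquad w=(r*g-f)_+\le(2\,r*f-f)_+ .
\]
Let $\mu=\int w\le\eta$. Integration gives $\int g=1+\mu$, so
\begin{equation}
\rho=g/(1+\mu) \label{rho}
\end{equation}
is a probability density. The function $m*\rho$ has density $(f+w)/(1+\mu)$. Hence $\|m*\rho-F\|\le\mu\le\eta$. \hfill$\square$

\medskip
In particular, the coefficient $1/2$ of $W$ in Theorem 2 cannot be reduced.

\section{The $Burr_{XII}$ subfamily and the associated interaction energies}

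We now prove (\ref{T2}) and (\ref{T3}). It suffices to treat large $W$, because $D$ is nonincreasing and $D_\square\le1$.

Suppose $\lambda(J)\le W$ and $\|\theta-F\|\le\delta$. For $t>0$, apply (\ref{har}) to the pairs $(0,t)$ and $(-t,0)$. Since the prefactor is less than $1$, we get
\begin{align}
2\delta&\ge\tfrac14e^{-W/2-t}\,[1-F(0)]-[1-F(t)], \label{lowA}\\
2\delta&\ge\tfrac14e^{-W/2-t}\,F(0)-F(-t). \label{lowB}
\end{align}

Consider first any isotherm with two power-law tails,
\begin{equation}
f(t)\asymp e^{\alpha t}\quad(t\le0),\qquad f(t)\asymp e^{-\beta t}\quad(t\ge0), \label{tails}
\end{equation}
and suppose $\nu=\max(\alpha,\beta)>1$. For the $GBS$ isotherm with $c>0$, we have $\alpha=a$ and $\beta=a/c$.

If $\nu=\beta$, then $1-F(t)\le Ce^{-\nu t}$. Choose $t=(W/2+C_1)/(\nu-1)$, where $C_1>0$ satisfies $Ce^{-C_1}\le[1-F(0)]/8$. The subtracted term in (\ref{lowA}) is then at most half of the first one. Hence
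\[
\delta\ge\frac{1-F(0)}{16}\,e^{-W/2-t}\asymp\exp\Big(-\frac{\nu}{\nu-1}\,\frac W2\Big).
\]
If $\nu=\alpha$, the same argument applies to (\ref{lowB}).

For the $BS$ isotherm, choose $t=a^{-1}\log W$ in (\ref{lowA}). This gives
\[
2\delta\ge\frac1{4e}\,W^{-1/a}e^{-W/2}-e^{-W}.
\]

These are the required lower bounds. In the Appendix we show that
\begin{equation}
\eta=O(q^{\nu/(\nu-1)})\ \text{ under (\ref{tails})},\qquad \eta=O(qW^{-1/a})\ \text{ for }BS. \label{etab}
\end{equation}
With (\ref{q}) and (\ref{eta}), this completes the proof.

Let $W(\delta)=\inf\{W:D(W)\le\delta\}$ be the interaction needed for accuracy $\delta$. As $\delta\to0$, the named isotherms behave as follows.

\noindent- For $c=0$ ($BS$, and Jovanovic if $a=1$):
\begin{equation}
W(\delta)=2\log(1/\delta)-\frac2a\log\log(1/\delta)+O(1).
\end{equation}

\noindent- For $c>0$ and $\nu>1$:
\begin{equation}
W(\delta)=2\Big(1-\frac1\nu\Big)\log(1/\delta)+O(1). \label{cost}
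\end{equation}
Only the steeper tail matters; the costs of the two tails do not add.

\noindent- For $c=1$ and $a>1$ (Hill), eq.~(\ref{cost}) holds with $\nu=a$. It gives the pair energy needed for a Hill law of coefficient $a$, however many subunits are available.

\noindent- The generalized Freundlich--Langmuir isotherm $(1+e^{-\beta t})^{-\alpha/\beta}$ \cite{MJ} satisfies (\ref{tails}). Eqs.~(\ref{T2}) and (\ref{cost}) therefore apply whenever $\max(\alpha,\beta)>1$. The Toth isotherm is the case $\alpha=1$.

\section{Clusters of bounded size}

We now bound the size of the cooperative regions and leave their forces unrestricted. A cluster of capacity $k$ has a partition function $\sum_{j=0}^kA_je^{jt}$, with $A_j\ge0$ and $A_0A_k>0$. This allows many-body forces, exclusion, and pores holding several molecules. The coverage of a finite collection of independent clusters is the mean uptake divided by the total capacity.

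Let $\Delta_n$ be the infimum of $\|\theta-F\|$ over collections whose capacities are all at most $n$. In particular, $\Delta_1=D(0)$.

\medskip\noindent\textbf{Theorem 4.} \emph{For the isotherm (\ref{F}), $\Delta_n=0$ if and only if $n\ge\nu$. If $s=n/a\ge3$ and $cs<1$, then}
\begin{equation}
\frac19\,\frac{(1-cs)^{1+1/c}}{s}\ \le\ \Delta_n\ \le\ 75\,\frac{(1-cs)^{1+1/c}}{s}. \label{clu}
\end{equation}
\emph{For $c=0$, the numerator is to be read as $e^{-s}$.}

\medskip\noindent\emph{Proof.} The number of molecules in a cluster of capacity $k$ and coverage $\theta_k$ has variance at most $k^2\theta_k(1-\theta_k)$. Averaging over the clusters and using concavity gives the classical Hill bound $d\theta/dt\le n\theta(1-\theta)$. Hence, for $t<t'$,
\begin{equation}
\theta(t)\ge e^{-n(t'-t)}\theta(t'),\qquad 1-\theta(t')\ge e^{-n(t'-t)}[1-\theta(t)]. \label{hill}
\end{equation}
These relations pass to limits, and the tails of $F$ violate them if $n<\nu$. In that case $\Delta_n>0$.

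By P\'olya's theorem, $F$ depends continuously on $(a,c)$ in the uniform norm, and so $\Delta_n$ is continuous in $(a,c)$. For the remaining assertions we may thus assume $c>0$ and $s>1$.

Put $z=e^{nt}$. The function $1-F=(1+cz^{1/s})^{-1/c}$ is analytic off $(-\infty,0]$, is continuous up to each side of this cut, and vanishes at infinity. Cauchy's formula around the cut gives
\begin{equation}
1-F(t)=\int\frac{\rho_n(\sigma)\,d\sigma}{1+e^{n(t-\sigma)}},\qquad \rho_n(\sigma)=\frac n\pi\,\frac{\sin\psi}{|1+cye^{i\phi}|^{1/c}}, \label{inv}
\end{equation}
where
\[
y=e^{a\sigma},\qquad\phi=\pi/s,\qquad\psi=\frac1c\arg(1+cye^{i\phi})\in(0,\phi/c).
\]
The function $\rho_n$ is integrable, and the limit $t\to-\infty$ shows that $\int\rho_n=1$.

The kernel in (\ref{inv}) is the vacant fraction of the cluster with partition function $1+e^{n(t-\sigma)}$. Every probability mixture of these clusters is a uniform limit of finite collections. If $cs\ge1$, then $\psi<\pi$ and $\rho_n\ge0$, so $\Delta_n=0$. This proves the first assertion, and for $n=1$ it gives (\ref{T1}).

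Now suppose $s\ge3$ and $\gamma:=1-cs>0$. Let $M$ be the mass of the negative part of $\rho_n$. Replacing $\rho_n$ by its normalized positive part changes (\ref{inv}) by $M$ times a difference of two functions with values in $[0,1]$. Hence $\Delta_n\le M$. The Appendix shows that $M\le75\gamma^{1+1/c}/s$.

For the lower bound, define $t_*$ by $e^{at_*}=s/\gamma$, and put $\tau=n(t-t_*)$. Then
\[
1-F=\gamma^{1/c}e^{-\tau-G(\tau)},\qquad G(\tau)=\frac1c\log\big[\gamma+(1-\gamma)e^{\tau/s}\big]-\tau .
\]
We have $G(0)=0$ and, for $0\le\tau\le2$,
\[
G'(\tau)=\frac{\gamma(e^{\tau/s}-1)}{\gamma+(1-\gamma)e^{\tau/s}}\ge\gamma(1-e^{-\tau/s})\ge\frac{2\gamma\tau}{3s}.
\]
Thus $G(2)\ge4\gamma/(3s)$. The inequality $1-e^{-x}\ge7x/9$, valid for $0\le x\le4/9$, then gives $1-e^{-G(2)}\ge\gamma/s$. If $\|\theta-F\|\le\delta$, the second relation in (\ref{hill}), taken between $\tau=0$ and $\tau=2$, yields
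\[
(1+e^2)\,\delta\ge\gamma^{1/c}\big(1-e^{-G(2)}\big)\ge\gamma^{1+1/c}/s .
\]
Since $1+e^2<9$, this proves (\ref{clu}). \hfill$\square$

\section{Sorption energy distributions}

The distribution of \cite{Bro} is the law of $e=-RT(\sigma+\log b)$ when $\sigma$ has density $f$. It is the Gumbel law for $c=0$. We can now say how it is related to actual site energies.

\noindent- For $a<1$ and $a\le c$, independent Langmuir sites reproduce the isotherm exactly, with $\sigma$ distributed according to $\rho_1$ in (\ref{inv}). This is the Havriliak--Negami density \cite{MG}. For $c=1$ it is the distribution of Sips.

\noindent- For $\nu>1$, no distribution of site energies reproduces the isotherm exactly, with or without pair couplings of bounded strength. For the $BS$ isotherm with $a\le1/3$, the best error of independent Langmuir sites satisfies
\begin{equation}
\tfrac19\,a\,e^{-1/a}\le D(0)\le75\,a\,e^{-1/a}.
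\end{equation}
The formula is thus never exact for such sites, but it is exponentially accurate on a suitable strongly heterogeneous surface.

\noindent- The surfaces that attain the optimal order in Theorem 1 have site energies $e=-RT(\sigma+\log b)-WRT/2$, where $\sigma$ has the density (\ref{rho}). We have $\|\rho*dm-\rho\|_{L^1}\le4q$ and $\|\rho*dm-f\|_{L^1}\le2\mu$, with $\mu\le\int r*g\le4q$. Therefore
\begin{equation}
\|\rho-f\|_{L^1}\le12\,q=O(e^{-W/2}).
\end{equation}
Up to this error, Brouers' law is the distribution of $e+WRT/2$, the binding energy per molecule in a full patch. This gives a precise form to his interpretation of it as a mesoscopic distribution.

\section{Conclusions}

The number $\nu=\max(a,a/c)$ determines the microscopic status of the $GBS$ isotherm. For $\nu\le1$, heterogeneity alone explains it. For $1<\nu<\infty$, an exact cluster model needs a capacity of at least $\nu$, and a pair model of accuracy $\delta$ needs an energy $2(1-1/\nu)RT\log(1/\delta)$, up to a bounded term. The $BS$ isotherm is exact for no bounded cluster size and no bounded pair energy. Its errors have the orders given in (\ref{T3}) and (\ref{clu}).

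Long-range couplings, frustration and correlated disorder improve on the patchwise nearest-neighbour lattice by at most a constant factor in the error. The inequality behind this conclusion does not involve the $Burr_{XII}$ form, and in the version (\ref{test}) it applies directly to data.

These results concern equilibrium at one temperature and absolute errors in the coverage. Theorems 1--3 assume one molecule per site and finite pair couplings. Exclusion and many-body forces are covered only within the clusters of Theorem 4. We have not determined the best constants in Theorems 1 and 4.

\section{Appendix}

We first prove (\ref{etab}). The constants $C$ and $C'$ are positive, depend only on $F$, and may change from line to line.

Let $h(t)=e^{\alpha t}$ for $t\le0$ and $h(t)=e^{-\beta t}$ for $t\ge0$, and suppose $f\le Ch$. By (\ref{r}), an interval $[j,j+1)$ has $r$-measure at most $4qe^{1-|u|}$ for each of its points $u$. The function $h$ varies by a bounded factor on any unit interval. Summing over the integers $j$, we get
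\[
(r*f)(t)\le Cq\int e^{-|t-v|}h(v)\,dv .
\]
For $t\ge0$, the integral is at most $e^{-t}+e^{-\beta t}+\int_0^te^{-(t-v)-\beta v}dv$. Under (\ref{tails}), the contribution of $t\ge0$ to $\eta$ is then estimated as follows.

\noindent- For $\beta<1$, we have $r*f\le Cqf$. The contribution vanishes for large $W$.

\noindent- For $\beta=1$, we have $r*f\le Cq(1+t)e^{-t}$. The integrand vanishes unless $1+t\ge C'/q$. The contribution is smaller than every power of $q$.

\noindent- For $\beta>1$, we have $r*f\le Cqe^{-t}$. The integrand vanishes for $t<t_1$, where $e^{-(\beta-1)t_1}=C'q$. The contribution is at most $Cqe^{-t_1}=O(q^{\beta/(\beta-1)})$.

The half-line $t\le0$ is treated in the same way, with $\alpha$ in place of $\beta$. Since $x/(x-1)$ decreases for $x>1$, the first estimate in (\ref{etab}) follows.

For the $BS$ isotherm, $f\le Ch$ holds with $\alpha=a$ and $\beta=2$, and $f\asymp e^{at}$ for $t\le0$. By the estimates above, the negative half-line contributes $O(q^{1+\varepsilon})$ for some $\varepsilon>0$, which is $o(qW^{-1/a})$. For $t\ge0$, we have $r*f\le Cqe^{-t}$. On $0\le t\le t_1:=a^{-1}\log(W/4)$, we have $f\ge ae^{-W/4}$, which exceeds $2Cq$ for large $W$. The positive half-line therefore contributes at most $2Cqe^{-t_1}=O(qW^{-1/a})$. This proves (\ref{etab}).

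\medskip
It remains to bound the negative mass $M$ of $\rho_n$, for $s\ge3$ and $0<c<1/s$. The sine rule in the triangle with vertices $0$, $1$ and $1+cye^{i\phi}$ gives
\[
|1+cye^{i\phi}|=\frac{\sin\phi}{\sin(\phi-c\psi)},\qquad cy=\frac{\sin c\psi}{\sin(\phi-c\psi)} .
\]
Taking $\psi$ as the variable of integration, we obtain
\[
\rho_n\,d\sigma=\frac s\pi\Big[\frac{\sin(\phi-c\psi)}{\sin\phi}\Big]^{1/c-1}\frac{c\,\sin\psi}{\sin c\psi}\,d\psi .
\]
Negative values require $\psi=\pi+v$ with $v>0$. The negative part of $\sin\psi$ is then at most $v$, and $\phi-c\psi=\gamma\phi-cv$. Since $c\pi\le c\psi\le\phi\le\pi/3$, we also have $c/\sin c\psi\le1/2$.

The function $\log\sin$ is concave, $\cot\gamma\phi\ge1/(2\gamma\phi)$, and $c<1/3$. Therefore
\[
\Big[\frac{\sin(\gamma\phi-cv)}{\sin\gamma\phi}\Big]^{1/c-1}\le e^{-(1-c)v\cot\gamma\phi}\le e^{-v/(3\gamma\phi)} .
\]
Next, $1/x-\cot x\le x/2$ on $(0,\pi/3]$, so that
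\[
0\le\log\frac{\sin\gamma\phi}{\gamma\sin\phi}=\int_{\gamma\phi}^{\phi}\Big(\frac1x-\cot x\Big)dx\le\frac{\phi^2(1-\gamma)}2=\frac{\pi^2c}{2s}.
\]
It follows that $(\sin\gamma\phi/\sin\phi)^{1/c-1}\le e^{\pi^2/6}\gamma^{1/c-1}$. Combining these bounds,
\[
M\le\frac{s}{2\pi}\,e^{\pi^2/6}\gamma^{1/c-1}\int_0^\infty ve^{-v/(3\gamma\phi)}dv=\frac{9\pi}{2}e^{\pi^2/6}\,\frac{\gamma^{1+1/c}}s<75\,\frac{\gamma^{1+1/c}}s .
\]

\end{document}
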